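\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\U}{\mathbb U}
\newcommand{\id}{\mathrm{id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[A bi-Lipschitz embedding of the unit ball]{A bi-Lipschitz embedding of the unit ball that is not Runge in any larger domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq2$ and $\epsilon>0$ we construct a bi-Lipschitz holomorphic embedding $\phi:\B^n\to\C^n$, with $|\phi-\id|<\epsilon$ and $\|\phi'-I\|<1+\epsilon$, whose image is Runge in no strictly larger domain. This is impossible if $\|\phi'-I\|\leq1$, and also if $\phi$ is $C^1$ up to the boundary. The construction works on every bounded strictly pseudoconvex domain. It implies that a generic univalent map of the ball embeds into no Loewner chain.
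\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal S$ be the space of injective holomorphic maps $f:\B^n\to\C^n$ with $f(0)=0$ and $f'(0)=I$, equipped with the topology of locally uniform convergence. A family $(f_t)_{t\geq0}$ is a Loewner chain if $e^{-t}f_t\in\mathcal S$ and the domains $f_t(\B^n)$ increase with $t$. The initial maps $f_0$ of such chains form the class $\mathcal S^1$, and those of chains for which $(e^{-t}f_t)$ is normal form the class $\mathcal S^0$. For $n=1$ there is no difference between the three classes.

A domain $G$ is Runge in a domain $\Omega\supset G$ if $\mathcal O(\Omega)$ is dense in $\mathcal O(G)$. We call $G\subset\C^n$ \emph{Runge maximal} if it is Runge in no strictly larger domain in $\C^n$, pseudoconvex or not. By a theorem of Docquier and Grauert \cite{DG}, the first domain of a Loewner chain is Runge in all the later ones (see \cite[Section 4]{ABW}), and these are strictly larger. So a map with Runge maximal image is not in $\mathcal S^1$.

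Forn\ae ss and Wold \cite{FW}, building on work of Wermer \cite{Wermer} and of Gaussier and Joi\c ta \cite{GJ}, found continuous injective maps $\overline\B^3\to\C^3$, holomorphic on $\B^3$ and uniformly close to the identity, under which $\B^3$ has Runge maximal image. Their construction uses three variables. In two variables, Bracci and Gumenyuk \cite{BG} found a map with Runge image that embeds into no Loewner chain with range $\C^2$. We prove the theorem of Forn\ae ss and Wold in every dimension $n\geq2$, with optimal boundary regularity.

\begin{theorem}\label{main}
Let $n\geq2$, and let $D\subset\C^n$ be a bounded strictly pseudoconvex domain with $C^2$ boundary, for instance $D=\B^n$. Given $\epsilon>0$, there is a bi-Lipschitz map $\phi:\overline D\to\C^n$, holomorphic on $D$, such that
\begin{itemize}
\item[(i)] $|\phi-\id|<\epsilon$ on $\overline D$,
\item[(ii)] $\|\phi'\|<1+\epsilon$ and $\|\phi'-I\|<1+\epsilon$ on $D$, and
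\item[(iii)] $\phi(D)$ is Runge maximal.
\end{itemize}
\end{theorem}

Here $\|\cdot\|$ is the operator norm. By (i) and (ii), $\phi$ can be taken arbitrarily close to the identity in $C^\alpha(\overline D)$, for any $\alpha<1$. The theorem fails for $n=1$, by Runge's theorem. Our next result shows that the bound for $\|\phi'-I\|$ cannot be lowered to $1$, and that Lipschitz cannot be replaced by $C^1$, even near a single boundary point.

\begin{theorem}\label{sharp}
Let $\phi:\B^n\to\C^n$ be injective and holomorphic. Then $\phi(\B^n)$ is Runge in a strictly larger pseudoconvex domain in each of the following cases:
\begin{itemize}
\item[(a)] $\|\phi'-I\|\leq1$ on $\B^n$;
\item[(b)] $\phi'$ extends continuously to $\overline\B^n$;
\item[(c)] $\phi$ extends continuously and injectively to $\overline\B^n$, and $\phi'$ extends continuously to some nonempty open subset of $b\B^n$.
\end{itemize}
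\end{theorem}

Case (a) is essentially known: by Graham, Hamada and Kohr \cite[Lemma 2.2]{GHK}, a normalized map with $\|f'-I\|<1$ lies in $\mathcal S^0$. From Theorem \ref{main} we deduce that their constant is optimal even for $\mathcal S^1$, and that Runge maximality is the typical behaviour.

\begin{theorem}\label{loewner}
Let $n\geq2$. For every $\epsilon>0$ there is a bi-Lipschitz map $f\in\mathcal S\setminus\mathcal S^1$ with $\|f'-I\|<1+\epsilon$. Moreover, the maps with Runge maximal image form a residual subset of $\mathcal S$, so $\mathcal S^1$ is meagre in $\mathcal S$.
\end{theorem}

If we give up control at the boundary, then no smoothness or boundedness of $D$ is needed. The following applies to polydisks and to all convex domains.

\begin{theorem}\label{runge}
On any pseudoconvex Runge domain $D\subset\C^n$, $n\geq2$, the identity is a locally uniform limit of injective holomorphic maps $D\to\C^n$ with Runge maximal image.
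\end{theorem}

As in \cite{FW}, we prove Theorem \ref{main} by placing small obstructions to the Runge property near a dense set of boundary points. To make an obstruction small, one scales the complex normal direction by $\lambda$ and the complex tangential directions by $\sqrt\lambda$. This multiplies the normal derivatives of the tangential components by $\lambda^{-1/2}$. We therefore need a model that moves points in the normal direction only. Such a model is built in Section \ref{smodel} and transferred to $D$ in Section \ref{slocal}. In Section \ref{smain} we insert it infinitely often in such a way that the Lipschitz constants do not accumulate.

\section{Preliminaries}

An embedding will mean an injective holomorphic map. We write $B_\delta(p)$ for open balls in $\C^n$ and $\Delta(w,r)$ for open disks in $\C$. For a compact set $Y$, we let $\mathcal O(Y)$ consist of the functions holomorphic near $Y$. We use Hurwitz's theorem in the following form: if holomorphic maps $\phi_j:U\to\C^n$ converge locally uniformly to an embedding $\phi$ of an open set $U\subset\C^n$, then each compact subset of $\phi(U)$ lies in $\phi_j(U)$ for large $j$.

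The obstructions in \cite{FW} are analytic disks. We need a more general notion.

\begin{definition}
Two nonempty compact sets $K\subset Y\subset\C^n$ form a \emph{hull pair} if $Y$ is connected and $\max_Y|g|=\max_K|g|$ for all $g\in\mathcal O(Y)$. A hull pair is a \emph{W-pair} for a domain $G$ if $K\subset G$ and $Y\not\subset G$. We say that the pair lies in a set if $Y$ does.
\end{definition}

A holomorphic map defined near $Y$ takes a hull pair to a hull pair. An embedding defined near $G\cup Y$ takes a W-pair for $G$ to a W-pair for the image of $G$.

\begin{lemma}\label{pairs}
Let $D\subset\C^n$ be a pseudoconvex domain, let $\phi:D\to\C^n$ be an embedding, and let $(K,Y)$ be a W-pair for $G=\phi(D)$. Then
\begin{itemize}
\item[(i)] $G$ is not Runge in any domain containing $G\cup Y$, and
\item[(ii)] $(K,Y)$ is a W-pair for $\tilde\phi(D)$ for all embeddings $\tilde\phi$ sufficiently close to $\phi$ in the topology of locally uniform convergence.
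\end{itemize}
\end{lemma}

\begin{proof}
If (i) fails, then $|g(y)|\leq\max_K|g|$ for all $g\in\mathcal O(G)$ and $y\in Y\cap G$. Hence $Y\cap G=Y\cap\widehat K_{\mathcal O(G)}$ is compact. It is also nonempty and open in $Y$. So it equals $Y$, a contradiction.

For (ii), choose an $\mathcal O(D)$-convex compact set $C\subset D$ with $K\subset\phi(C^\circ)$. If $\tilde\phi$ is close to $\phi$ on $C$, then $K\subset\tilde\phi(C)$ and $Y\not\subset\tilde\phi(C)$. If $Y$ were contained in $\tilde\phi(D)$, then $(\tilde\phi^{-1}(K),\tilde\phi^{-1}(Y))$ would be a hull pair in $D$, and this would force $\tilde\phi^{-1}(Y)\subset C$.
\end{proof}

\section{A fibred Wermer map}\label{smodel}

Let $\U=\{(\zeta,z)\in\C^2:\re\zeta>|z|^2\}$. The Cayley transform
$$
\mathcal C=(a,b)=\Big(\frac{\zeta-1}{\zeta+1},\frac{2z}{\zeta+1}\Big)
$$
maps $\U$ onto $\B^2$ and identifies $\overline\U\cup\{\infty\}$ with $\overline\B^2$. We set
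$$
\mathcal A=\{g\circ\mathcal C:g\in\mathcal O(\overline\B^2)\}.
$$
A function in $\mathcal A$ is bounded on $\overline\U$. Its first derivatives are bounded there and tend to $0$ at $\infty$, since this holds for $a$ and $b$.

The \emph{fibres} of $\overline\U$ are the closed half planes obtained by fixing $z$. For points $p=(\zeta,z)$ and $q=(\zeta',z)$ in the same fibre we write
$$
f[p,q]=\frac{f(p)-f(q)}{\zeta-\zeta'},\qquad f[p,p]=\partial_\zeta f(p).
$$
We let $Q(f)\subset\C$ be the closure of the set of all these numbers.

\begin{definition}
A function $f$ is \emph{admissible} if $f-\zeta\in\mathcal A$ and $0\notin Q(f)$.
\end{definition}

For admissible $f$, the set $Q(f)$ is compact and contains $1$, and the map $F=(f,z)$ is injective on $\overline\U$ with closed image.

\begin{prop}\label{model}
There are an admissible function $f_*$ and a hull pair $(K,Y)$ in $\C^2$ such that $F_*=(f_*,z)$ satisfies $K\subset F_*(\U)$ and $Y\not\subset F_*(\overline\U)$.
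\end{prop}

We will attach to the fibres conformal images of the set
$$
L=\{(1+\sigma)^{-1/2}:\re\sigma\geq0\}\cup\{0\}=\{t:\re t\geq0,\ |2t^2-1|\leq1\},
$$
which is one lobe of a lemniscate. All square roots are principal. On $L$ we have $|t|\leq1$, $|\arg t|\leq\pi/4$ and $|\im t|<1/2$, and $L^\circ$ contains $\overline\Delta(1/2,1/10)$.

We call $H\in\mathcal A$ a \emph{support function} if $\re H>0$ on $\U$ and $H(\infty)\neq0$. Its zero set $Z$ in $\overline\U$ is then a compact subset of $b\U$. Also $\partial_\zeta H>0$ on $Z$, because the leading Taylor term of $H$ along a fibre has nonnegative real part on a half plane. The next lemma is in the spirit of the exposing of boundary points \cite{DFW}, but it pushes out all of $Z$ and it preserves $z$.

\begin{lemma}\label{attach}
Let $f$ be admissible and $F=(f,z)$. For $j=1,\dots,m$, let $H_j$ be support functions with pairwise disjoint zero sets $Z_j$, let $\chi_j\in\mathcal A$, and let $g_j$ be entire functions with $g_j(0)=0$ and $g_j'$ nowhere zero. Assume that
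\begin{itemize}
\item[(a)] for $p\in Z_j$, the number $-\chi_j(p)g_j'(0)/\partial_\zeta f(p)$ is nonzero and has argument in $(-\pi/4,\pi/4)$, and
\item[(b)] the points $F(p)+(\chi_j(p)g_j(t),0)$, for $1\leq j\leq m$, $p\in Z_j$ and $t\in L\setminus\{0\}$, are pairwise distinct and lie outside $F(\overline\U)$.
\end{itemize}
Then the function
$$
f_\lambda=f+\sum_j\chi_j\,g_j(t_j),\qquad t_j=(1+H_j/\lambda)^{-1/2},
$$
is admissible for all small $\lambda>0$. Moreover, as $\lambda\to0$,
\begin{itemize}
\item[(i)] the $j$-th summand and its $\zeta$-derivative tend to $0$ uniformly on $\overline\U$ outside any neighbourhood of $Z_j$, and
\item[(ii)] $f_\lambda(p+(\lambda\sigma,0))\to f(p)+\chi_j(p)\,g_j\big((1+\partial_\zeta H_j(p)\sigma)^{-1/2}\big)$, uniformly for $p\in Z_j$ and bounded $\sigma$ with $\re\sigma\geq0$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $t_j$ belongs to $\mathcal A$ and maps $\overline\U$ into $L$. Outside a neighbourhood of $Z_j$, $|H_j|$ is bounded below, so $t_j$ and $\partial_\zeta t_j$ are $O(\sqrt\lambda)$. This gives (i), and (ii) follows from Taylor's formula.

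If admissibility fails, there are $\lambda_k\to0$ and pairs $p_k,q_k$, each in a common fibre, with
\begin{equation}\label{tozero}
f_{\lambda_k}[p_k,q_k]\to0.
\end{equation}
Since $f_\lambda-\zeta$ is bounded independently of $\lambda$, the distances $|p_k-q_k|$ are bounded. Hence $f_{\lambda_k}(p_k)-f_{\lambda_k}(q_k)\to0$. No subsequence of $p_k$ tends to $\infty$, since $\partial_\zeta f_{\lambda_k}$ would then tend to $1$ on the segments from $p_k$ to $q_k$. So we may assume that
$$
p_k\to p,\quad q_k\to q,\quad t_j(p_k)\to\tau_j,\quad t_j(q_k)\to\tau_j',
$$
where $t_j$ is taken with $\lambda=\lambda_k$. Here $\tau_j=0$ unless $p\in Z_j$, and $\tau_j'=0$ unless $q\in Z_j$. In the limit,
$$
f(p)+\sum_j\chi_j(p)g_j(\tau_j)=f(q)+\sum_j\chi_j(q)g_j(\tau_j').
$$
By (b) and the injectivity of $F$ we get $p=q$ and $\tau_j=\tau_j'$ for all $j$.

If $p$ lies in no $Z_j$, then $f_{\lambda_k}[p_k,q_k]\to\partial_\zeta f(p)\neq0$ by (i). So $p\in Z_j$ for one $j$. The other summands are negligible by (i), and we drop the index. With $s_k=(\lambda_k+H(p_k))^{1/2}$ and $s_k'=(\lambda_k+H(q_k))^{1/2}$ we have
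$$
t[p_k,q_k]=-H[p_k,q_k]\,\kappa_k,\qquad \kappa_k=\frac{\sqrt{\lambda_k}}{s_ks_k'(s_k+s_k')}.
$$
Each of the three factors in the denominator has argument in $[-\pi/4,\pi/4]$, so $|\arg\kappa_k|\leq3\pi/4$. The product and chain rules for difference quotients give
$$
f_{\lambda_k}[p_k,q_k]=\partial_\zeta f(p)+\partial_\zeta\chi(p)g(\tau)+o(1)
-\big(\chi(p)g'(\tau)\partial_\zeta H(p)+o(1)\big)\kappa_k .
$$
If $\tau\neq0$, then $s_k,s_k'=O(\sqrt{\lambda_k})$, so $\kappa_k\to\infty$, which contradicts \eqref{tozero}. If $\tau=0$, then \eqref{tozero} gives $\kappa_k\to-1/\omega$, where
$$
\omega=-\chi(p)g'(0)\partial_\zeta H(p)/\partial_\zeta f(p).
$$
But $|\arg\omega|<\pi/4$ by (a), and this contradicts $|\arg\kappa_k|\leq3\pi/4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{model}]
The set $Y$ will consist of four families of analytic disks. The boundaries of each family will lie in $F_*(\U)$, except for a gap which is covered by the next family. Covering gaps by hulls in this way is an idea of Stolzenberg \cite{Stolzenberg}; see also \cite[Section 2]{Wold}.

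\smallskip
\emph{Step 1: The configuration.} The support function
$$
H=1+a^2-b^2=\frac{2(\zeta^2+1-2z^2)}{(\zeta+1)^2}
$$
has the zero set
$$
\Lambda=\mathcal C^{-1}\{(i\sin\theta,\cos\theta):\theta\in\mathbb R\}=\{\zeta^2=2z^2-1,\ |\zeta|=1,\ \re\zeta\geq0\}.
$$
By the first description, every continuous function on $\Lambda$ is a uniform limit of functions in $\mathcal A$. By the second, $z$ maps $\Lambda$ onto $bL\cup(-bL)$, and the only two points of $\Lambda$ in a common fibre are $(i,0)$ and $(-i,0)$. We set
$$
z_\pm=\pm\tfrac14,\quad c_\pm=\tfrac1{16}\pm500i,\quad w_\pm=c_\pm-50,\quad
\Delta_\pm=\Delta(w_\pm,1),\quad P_\pm=z_\pm\mp L .
$$
The maps $T_\pm(\zeta,z)=(\zeta+2z_\pm z+c_\pm,z+z_\pm)$ are automorphisms of $\U$ fixing $\infty$. They preserve $\mathcal A$, since automorphisms of the ball extend across the sphere. So $H_\pm=H\circ T_\pm^{-1}$ is a support function with zero set $\Lambda_\pm=T_\pm(\Lambda)$.

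On $\Lambda_\pm$ we have $|\zeta-c_\pm|\leq3/2$. The projection $z(\Lambda_\pm)$ contains $bP_\pm$. The points $0$ and $z_\mp$ lie in $P_\pm^\circ$, and they are not on $z(\Lambda_\pm)$.

\smallskip
\emph{Step 2: Attaching arcs over $z_\pm$.} Let $C_\pm$ be the circle with centre $c_\pm$ through $w_\mp$. Its radius $R$ exceeds $1000$. From its left half remove a short open arc that contains $w_\mp$ and has closure in $\Delta_\mp$. The two remaining arcs are the images of $[0,1]$ under
$$
t\mapsto c_\pm+iRe^{i\alpha t}\quad\text{and}\quad t\mapsto c_\pm-iRe^{-i\beta t},
$$
for some $\alpha,\beta>0$, depending on the sign, with $\alpha+\beta<\pi$. This gives four entire functions $\gamma_j$, two for each sign. Each is injective on $L$, and $\gamma_j'(0)<0$. For a given sign, the two sets $\gamma_j(L\setminus\{0\})$ lie in the sectors
$$
\tfrac\pi2<\arg(w-c_\pm)\leq\tfrac\pi2+\alpha,\qquad
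\tfrac{3\pi}2-\beta\leq\arg(w-c_\pm)<\tfrac{3\pi}2 .
$$
So they are disjoint, they miss the fibre over $z_\pm$, and they miss the ray $\mathcal R_\pm$ from $c_\pm$ through $w_\mp$. On $\gamma_j(L)$ we have $|w-c_\pm|\geq Re^{-\pi/2}>200$.

Let $p_j=(\gamma_j(0),z_\pm)\in b\U$. By the above, Lemma \ref{attach} applies with
$$
f=\zeta,\qquad H_j=1-\langle\mathcal C,\mathcal C(p_j)\rangle,\qquad\chi_j=1,\qquad g_j=\gamma_j-\gamma_j(0).
$$
Put $\Sigma=\{w:0<|w|\leq101,\ |\arg w|\leq\pi/3\}$. We claim that for small $\lambda$ the admissible function $\tilde f=f_\lambda$ and the map $\tilde F=(\tilde f,z)$ have the following properties.
\begin{itemize}
\item[(A)] There is a bounded domain $V_\pm\supset\overline\Delta_\pm$ such that $bV_\pm$ meets $\Delta_\mp$ and $(bV_\pm\setminus\Delta_\mp)\times\{z_\pm\}\subset\tilde F(\U)$.
\item[(B)] We have $|\tilde f-\zeta|<1/4$ on $\Lambda_\pm$ and on the fibre $z=0$, and $|\arg\partial_\zeta\tilde f|<\pi/8$ on $\Lambda_\pm$.
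\item[(C)] If $p\in\Lambda_\pm$ and $q$ is in the fibre of $p$, then $\tilde f(q)\notin\tilde f(p)-\Sigma$.
\end{itemize}

Take balls $U_j$ about $p_j$ of a small radius $\eta$. For small $\lambda$, the set $f_\lambda(U_j\cap\overline\U)$ is within $2\eta$ of $\gamma_j(L)$. Outside the $U_j$ we have $f_\lambda-\zeta\to0$ and $\partial_\zeta f_\lambda\to1$ uniformly. This gives (B).

For (A), consider the image of the right half of $C_\pm$ under $f_\lambda(\cdot,z_\pm)$. For small $\eta$ and $\lambda$, this curve misses $\mathcal R_\pm$ and $\Delta(c_\pm,199)$. Its endpoints are close to the two points $\gamma_j(1)\in\Delta_\mp$, and we close it up by a segment in $\Delta_\mp$. The closed curve crosses $\mathcal R_\pm$ exactly once, namely on this segment, so it has nonzero winding number about $c_\pm$. Let $V_\pm$ be the component of its complement that contains $c_\pm$. Then $V_\pm$ is bounded and contains $\overline\Delta_\pm$, and the crossing point is in $bV_\pm\cap\Delta_\mp$. Apart from its endpoints, the half circle lies in the interior of the fibre. This proves (A).

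For (C), let $p\in\Lambda_\pm$. For small $\eta$ the fibre of $p$ misses the two balls $U_j$ centred over $z_\mp$. If $q$ is in one of the other two, then $|f_\lambda(q)-c_\pm|>199$, and (C) holds. For the remaining $q$ we have $f_\lambda[p,q]\to1$ uniformly: use the convergence of derivatives if $|p-q|\leq1$, and that of values otherwise. Since $p\in b\U$, we have $\re(\zeta(q)-\zeta(p))\geq0$. Hence $|\arg(f_\lambda(q)-f_\lambda(p))|<2\pi/3$ for $q\neq p$ and small $\lambda$, which proves (C).

We now fix $\tilde f$, and choose $\delta>0$ such that $\overline\Delta(z_\pm,\delta)\subset P_\mp^\circ$ and
$$
K_\pm':=(bV_\pm\setminus\Delta_\mp)\times\overline\Delta(z_\pm,\delta)\subset\tilde F(\U).
$$

\smallskip
\emph{Step 3: Attaching lobes along $\Lambda_\pm$.} Choose a continuous function $\Lambda_\pm\to[1/2,100]$ that equals $1/2$ where $z=z_\pm$, and equals $100$ where $|z-z_\pm|\geq\delta$. Let $\chi_\pm\in\mathcal A$ approximate it within $1/10$. For $p\in\Lambda_\pm$ we then have $|\arg\chi_\pm(p)|<\pi/12$, and so $\chi_\pm(p)(L\setminus\{0\})\subset\Sigma$.

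We apply Lemma \ref{attach} to $\tilde f$, with $H_\pm$, $\chi_\pm$ and $g_\pm(t)=-t$. Condition (a) follows from (B). By (C), the attached points lie outside $\tilde F(\overline\U)$. For (b) it remains to see that the lobes $\tilde f(p)-\chi_\pm(p)L$ at distinct points $p$ of one fibre are disjoint. If the points have opposite signs, the lobes are within $103$ of $c_+$ and $c_-$ respectively. If they have the same sign, they are $(c_\pm+i,z_\pm)$ and $(c_\pm-i,z_\pm)$. Then the values of $\tilde f$ at the two points differ by more than $3/2$, while $|\chi_\pm|\leq3/5$ at both. So (b) holds.

Let $f_*$ be the resulting admissible function, for a sufficiently small value of the new parameter $\lambda$. By Lemma \ref{attach}(i) and Hurwitz's theorem, $K_\pm'\subset F_*(\U)$. Also $\re f_*>-1$ on the fibre $z=0$, so
\begin{equation}\label{outside}
(w_+,0)\notin F_*(\overline\U).
\end{equation}
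Next, let $p\in\Lambda_\pm$ with $|z(p)-z_\pm|\geq\delta$, and let $w\in\overline\Delta_\pm$. Then $|\tilde f(p)-w-50|<3$, so $(\tilde f(p)-w)/\chi_\pm(p)\in\Delta(1/2,1/10)\subset L^\circ$. Thus the limit function in Lemma \ref{attach}(ii), which is injective in $\sigma$, takes the value $w$ at a point with $\re\sigma>0$. The set of such pairs $(p,w)$ is compact. Hence Hurwitz's theorem gives, for small $\lambda$,
$$
K_\pm'':=\overline\Delta_\pm\times\big(bP_\pm\setminus\Delta(z_\pm,\delta)\big)\subset F_*(\U).
$$

\smallskip
\emph{Step 4: The hull pair.} Let $K$ be the union of the four sets $K_\pm'$, $K_\pm''$, and let $Y$ be the union of the four connected sets
$$
Y_\pm'=\overline V_\pm\times\overline\Delta(z_\pm,\delta),\qquad Y_\pm''=\overline\Delta_\pm\times P_\pm .
$$
Each $Y_\pm'$ meets both $Y_+''$ and $Y_-''$, so $Y$ is connected. It contains the point in \eqref{outside}.

Let $g\in\mathcal O(Y)$. By the maximum principle in one variable, $\max_Y|g|$ is attained at a point of $bV_\pm\times\overline\Delta(z_\pm,\delta)$ or of $\overline\Delta_\pm\times bP_\pm$. If this point is not in $K$, then it lies in $\Delta_\mp\times P_\mp^\circ$ in the first case, and in $V_\pm\times\Delta(z_\pm,\delta)$ in the second. It is then an interior point of $Y$, and $g$ is constant on $Y$. So $(K,Y)$ is a hull pair.
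\end{proof}

\section{Modification near a boundary point}\label{slocal}

Let $D$ be as in Theorem \ref{main}. For $x\in bD$ and $\mu\in\C$, let $M_\mu(x)$ be the linear map that multiplies the normal vector at $x$ by $\mu$ and is the identity on the complex tangent space. Note that $M_\mu(x)M_{\mu'}(x)=M_{\mu\mu'}(x)$.

\begin{prop}\label{local}
Let $f$ be admissible and let $p\in bD$. There are maps $\psi_\lambda\in\mathcal O(\overline D)^n$ such that, for any $\eta>0$, the following holds for all small $\lambda>0$.
\begin{itemize}
\item[(i)] $|\psi_\lambda-\id|<\eta$ on $\overline D$.
\item[(ii)] For $x\in\overline D$ there is $\mu\in Q(f)$ with $\|\psi_\lambda'(x)-M_\mu(p)\|\leq\eta$. We may take $\mu=1$ if $x\notin B_\eta(p)$, and $\mu=\partial_\zeta f(0)$ if $x=p$.
\item[(iii)] For $x,y\in\overline D$ there is $\mu\in Q(f)$ with
$$
|\psi_\lambda(x)-\psi_\lambda(y)-M_\mu(p)(x-y)|\leq\eta|x-y|.
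$$
We may take $\mu=1$ unless both $x$ and $y$ are in $B_\eta(p)$.
\item[(iv)] If $f=f_*$, then $\psi_\lambda(D)$ has a W-pair in $B_\eta(p)$.
\end{itemize}
\end{prop}

\begin{proof}
After a translation and a unitary change of coordinates, $p=0$ and $D$ has a defining function
$$
r(x)=-\re\ell(x)+\mathcal L(x,x)+o(|x|^2),
$$
where $\ell=x_1+O(|x|^2)$ is a holomorphic polynomial and $\mathcal L$ is a positive definite Hermitian form.

We recall the usual construction of a peak function. Near $0$ we have $\re\ell>0$ on $\overline D\setminus\{0\}$. Solving a Cousin problem on a thin Stein neighbourhood of $\overline D$, we get a meromorphic function that is holomorphic near $\overline D\setminus\{0\}$ and has the form $1/\ell+v$ near $0$, with $v$ holomorphic. After adding a large constant, its real part is positive on $\overline D\setminus\{0\}$, and $\re v>0$ near $0$. Its reciprocal $h$ is in $\mathcal O(\overline D)$, and $\re h>0$ on $\overline D\setminus\{0\}$. Near $0$ we have $h=\ell/(1+\ell v)$, and
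$$
\re h(x)\geq|1+\ell v|^{-2}\re\ell(x)\geq(1-o(1))\,\mathcal L(x,x),\qquad x\in\overline D.
$$

Let $e_1=(1,0,\dots,0)$, and choose $e\perp e_1$ with $\mathcal L(e,e)=1$. Fix $\theta\in(0,1)$. If $f=f_*$, we take $\theta$ so close to $1$ that
$$
F_*^{-1}(K)\subset\U_\theta:=\{\theta^2\re\zeta>|z|^2\}.
$$
Set $k(x)=\theta\mathcal L(x,e)\exp(-Nh(x))$. By the Cauchy--Schwarz inequality, $|k|^2\leq\re h$ on a neighbourhood of $0$ in $\overline D$ that does not depend on $N\geq0$. We fix $N$ so large that this holds on all of $\overline D$. Then
$$
\iota_\lambda=(h/\lambda,\,k/\sqrt\lambda)
$$
maps $\overline D$ into $\overline\U$. With $u=f-\zeta$ we define
$$
\psi_\lambda(x)=x+\lambda\,u(\iota_\lambda(x))\,e_1 .
$$
Since $u$ is bounded, $\psi_\lambda-\id=O(\lambda)$, which gives (i).

Fix $\eta'>0$ much smaller than $\eta$. We have
$$
d(\lambda\,u\circ\iota_\lambda)=(\partial_\zeta u\circ\iota_\lambda)\,dh+O(\sqrt\lambda).
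$$
For $|x|<\eta'$ we have $dh=dx_1+O(\eta')$, and (ii) holds with $\mu=\partial_\zeta f(\iota_\lambda(x))$. For $|x|\geq\eta'$ the points $\iota_\lambda(x)$ tend uniformly to $\infty$, and (ii) holds with $\mu=1$.

For (iii), we may assume that $|k(x)|\leq|k(y)|$. Then the point $q=(h(y)/\lambda,k(x)/\sqrt\lambda)$ lies in $\overline\U$, in the fibre of $\iota_\lambda(x)$. Since $\overline\U$ is convex, $\partial_zu$ is bounded, and $k$ is Lipschitz on $\overline D$, we get
$$
\lambda u(\iota_\lambda(x))-\lambda u(\iota_\lambda(y))=u[\iota_\lambda(x),q]\,(h(x)-h(y))+O(\sqrt\lambda\,|x-y|).
$$
If $|x|,|y|<2\eta'$, then $h(x)-h(y)=x_1-y_1+O(\eta'|x-y|)$, and we take $\mu=f[\iota_\lambda(x),q]$. If $|x|,|y|\geq\eta'$, then $\re h(x)$ and $\re h(y)$ are bounded below by a positive constant. So the segment from $\iota_\lambda(x)$ to $q$ tends uniformly to $\infty$, hence $u[\iota_\lambda(x),q]\to0$, and we take $\mu=1$. In the remaining case $|x-y|\geq\eta'$, and $\mu=1$ works because $\psi_\lambda-\id=O(\lambda)$.

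It remains to prove (iv). The plane $\Pi=\C e_1+\C e$ is preserved by $\psi_\lambda$, and $(h,k)$ are coordinates on $\Pi$ near $0$. Let $j_\lambda$ be the local inverse of $\iota_\lambda|_\Pi$. For small $\lambda$ it is defined on any given bounded subset of $\C^2$, and there
$$
j_\lambda(\zeta,z)=\sqrt\lambda\,\theta^{-1}ze+O(\lambda),\qquad \ell(j_\lambda(\zeta,z))=\lambda\zeta+O(\lambda^2).
$$
Therefore $\lambda^{-1}r\circ j_\lambda\to-\re\zeta+\theta^{-2}|z|^2$ locally uniformly. So $j_\lambda$ maps any given compact subset of $\U_\theta$ into $D$ for small $\lambda$. By Taylor's formula,
\begin{equation}\label{conj}
\iota_\lambda(\psi_\lambda(x))=F_*(\iota_\lambda(x))+O(\sqrt\lambda)\qquad\text{for }x\in\overline D,\ |x|=O(\sqrt\lambda).
\end{equation}
Hence $\iota_\lambda\circ\psi_\lambda\circ j_\lambda\to F_*$ locally uniformly on $\U_\theta$, and Hurwitz's theorem gives $j_\lambda(K)\subset\psi_\lambda(D)$.

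Let $y\in Y\setminus F_*(\overline\U)$, and suppose that $j_\lambda(y)=\psi_\lambda(x)$ with $x\in D$. Then $|x|=O(\sqrt\lambda)$, and by \eqref{conj} the distance from $y$ to the closed set $F_*(\overline\U)$ is $O(\sqrt\lambda)$. This is false for small $\lambda$. So $(j_\lambda(K),j_\lambda(Y))$ is the required W-pair.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{smain}

Fix $\tau\in(0,1/2)$ with $(1+\tau)^2<1+\epsilon$. Choose $\mu_*>0$, and then $c>0$, such that
$$
\mu_*Q(f_*)\subset\{\mu:2c<|\mu|<\tau\}.
$$
The set
$$
\mathcal M=\{\mu\in\C:\operatorname{dist}(\mu,[0,1])<\tau,\ |\mu|>2c\}
$$
is open and connected, and it contains $1$, $\mu_*$ and $\mu_*Q(f_*)$. Let $\mathcal E$ be the set of maps $\phi\in\mathcal O(\overline D)^n$ such that
\begin{itemize}
\item[(E1)] $\inf\{|\phi(x)-\phi(y)|/|x-y|:x,y\in\overline D,\ x\neq y\}>c$, and
\item[(E2)] for each $x\in bD$ there is $\mu\in\mathcal M$ with $\|\phi'(x)M_\mu(x)^{-1}-I\|<\tau$.
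\end{itemize}
We call any $\mu$ as in (E2) a \emph{multiplier} of $\phi$ at $x$. The identity is in $\mathcal E$, and each $\phi\in\mathcal E$ is an embedding of a neighbourhood of $\overline D$. On $\mathcal M$ both $|\mu|$ and $|\mu-1|$ are less than $1+\tau$. So (E2) and the maximum principle give
\begin{equation}\label{bounds}
\|\phi'\|\leq(1+\tau)^2\quad\text{and}\quad\|\phi'-I\|\leq(1+\tau)^2\quad\text{on }D.
\end{equation}

\begin{lemma}\label{compose}
Let $\mu_0$ be a multiplier of $\phi\in\mathcal E$ at $p$. Let $f$ be admissible with $\mu_0Q(f)\subset\mathcal M$, and let $\psi_\lambda$ be given by Proposition \ref{local}. For small $\lambda$, the map $\tilde\phi=\phi\circ\psi_\lambda$ is in $\mathcal E$, and $\mu_0\,\partial_\zeta f(0)$ is a multiplier of $\tilde\phi$ at $p$.
\end{lemma}

\begin{proof}
Write $\phi'(p)=EM_{\mu_0}(p)$, where $\|E-I\|<\tau$. Extend $\phi$ from a neighbourhood of $\overline D$ to a smooth map on $\C^n$ with compact support, so that its differential can be integrated along segments. We use Proposition \ref{local} with a small $\eta$. The implied constants below depend only on $\phi$ and $f$.

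If $x,y\in\overline D\cap B_\eta(p)$, then for some $\mu\in Q(f)$,
$$
\tilde\phi(x)-\tilde\phi(y)=EM_{\mu_0\mu}(p)(x-y)+O(\eta|x-y|).
$$
Since $\mu_0\mu\in\mathcal M$, the first term has length at least $2c(1-\tau)|x-y|$, and $2c(1-\tau)>c$. For all other pairs $x,y\in\overline D$,
$$
\tilde\phi(x)-\tilde\phi(y)=\phi(x)-\phi(y)+O(\eta|x-y|).
$$
So (E1) holds for $\tilde\phi$ if $\eta$ is small.

If $x\in bD\setminus B_\eta(p)$, then $\tilde\phi'(x)=\phi'(x)+O(\eta)$. By compactness of $bD$, condition (E2) holds for $\phi$ with a uniform margin, so it holds for $\tilde\phi$ at $x$. If $x\in bD\cap B_\eta(p)$, then
$$
\tilde\phi'(x)=EM_{\mu_0\mu}(p)+O(\eta)
$$
with $\mu\in Q(f)$, and with $\mu=\partial_\zeta f(0)$ when $x=p$. As $x\to p$, we have $M_{\mu'}(p)M_{\mu'}(x)^{-1}\to I$ uniformly for $\mu'\in\mathcal M$. So for small $\eta$, the number $\mu_0\mu$ is a multiplier of $\tilde\phi$ at $x$.
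\end{proof}

Before inserting the model at a point, we move the multiplier at that point to $\mu_*$. This is what keeps the constants fixed.

\begin{lemma}\label{step}
Let $\phi\in\mathcal E$, $p\in bD$ and $\delta>0$. There is $\tilde\phi\in\mathcal E$ such that $|\tilde\phi-\phi|<\delta$ on $\overline D$ and $\tilde\phi(D)$ has a W-pair in $B_\delta(\phi(p))$.
\end{lemma}

\begin{proof}
For $|\sigma|<1$, the function $f^\sigma=\zeta+\sigma\zeta/(1+\zeta)$ has the difference quotients $1+\sigma(1+\zeta)^{-1}(1+\zeta')^{-1}$. So it is admissible, with
$$
Q(f^\sigma)\subset\overline\Delta(1,|\sigma|),\qquad\partial_\zeta f^\sigma(0)=1+\sigma .
$$
Let $\mu_0$ be a multiplier of $\phi$ at $p$. Since $\mathcal M$ is open and connected, there are points $\mu_1,\dots,\mu_m=\mu_*$ such that $\overline\Delta(\mu_j,|\mu_{j+1}-\mu_j|)\subset\mathcal M$ for $0\leq j<m$. We apply Lemma \ref{compose} $m$ times, to the functions $f^\sigma$ with $\sigma=\mu_{j+1}/\mu_j-1$. This gives a map $\hat\phi\in\mathcal E$ within $\delta/2$ of $\phi$, with the multiplier $\mu_*$ at $p$.

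Now apply Lemma \ref{compose} to $\hat\phi$ and $f_*$, and set $\tilde\phi=\hat\phi\circ\psi_\lambda$ with $\lambda$ small. Since $\hat\phi$ is an embedding of a neighbourhood of $\overline D$, it takes the pair in Proposition \ref{local}(iv) to a W-pair for $\tilde\phi(D)$ in $B_\delta(\phi(p))$.
\end{proof}

Let $(p_j)$ be a dense sequence in $bD$. Put $\phi_0=\id$ and $\epsilon_1=\epsilon/4$. Given $\phi_{j-1}\in\mathcal E$ and $\epsilon_j$, Lemma \ref{step} provides $\phi_j\in\mathcal E$ such that
\begin{itemize}
\item[($a_j$)] $|\phi_j-\phi_{j-1}|<\epsilon_j$ on $\overline D$, and
\item[($b_j$)] $\phi_j(D)$ has a W-pair $(K_j,Y_j)$ in $B_{\epsilon_j}(\phi_{j-1}(p_j))$.
\end{itemize}
By Lemma \ref{pairs}(ii) we can then choose $\epsilon_{j+1}<\epsilon_j/2$ such that
\begin{itemize}
\item[($c_j$)] $(K_j,Y_j)$ is a W-pair for the image of every embedding of $D$ that is uniformly within $2\epsilon_{j+1}$ of $\phi_j$.
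\end{itemize}

The maps $\phi_j$ converge uniformly on $\overline D$ to a map $\phi$ satisfying (i). The bounds \eqref{bounds} pass to the limit. They give (ii), and since $bD$ is $C^2$ they show that $\phi$ is Lipschitz. By (E1) we have $|\phi(x)-\phi(y)|\geq c|x-y|$, so $\phi$ is bi-Lipschitz.

By ($c_j$), each $(K_j,Y_j)$ is a W-pair for $\phi(D)$, and it lies within $3\epsilon_j$ of $\phi(p_j)$. Hence
\begin{equation}\label{everywhere}
\text{$\phi(D)$ has a W-pair in every neighbourhood of every point of $b\phi(D)$.}
\end{equation}
A domain that strictly contains $\phi(D)$ contains a point of $b\phi(D)$. So (iii) follows from Lemma \ref{pairs}(i). \hfill$\square$

\section{Proof of Theorem \ref{sharp}}

The main point is that a boundary which is only $C^1$ can still be bumped outwards. We do this with an envelope of translates of a plurisubharmonic function, a device familiar from Kerzman and Rosay \cite{KR}.

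\begin{lemma}\label{bump}
Let $G\subset\C^n$ be a pseudoconvex domain and let $q\in bG$. Suppose that near $q$ we have $G=\{\rho<0\}$, where $\rho$ is $C^1$, $d\rho(q)\neq0$, and $\rho-c|x|^2$ is plurisubharmonic on $\{\rho<0\}$ for some $c>0$. Then $G$ is Runge in a pseudoconvex domain containing $q$.
\end{lemma}

\begin{proof}
We may take $q=0$. Choose a vector $e$ for which the real directional derivative $\partial_e\rho(0)$ is $-1$. Choose $T>0$ and a ball $U$ about $0$, both small, such that $\rho<T/8$ on $U$ and
$$
-5/4\leq\partial_e\rho(x+te)\leq-7/8\qquad\text{for }x\in U,\ 0\leq t\leq T.
$$
For $x\in U$ we set
$$
\Gamma(x,t)=t\rho(x+te)+\tfrac34t^2,\qquad u(x)=\max_{0\leq t\leq T}\Gamma(x,t).
$$
Then $\Gamma(x,t)\leq t\rho(x)-t^2/8$. So $u$ is continuous and nonnegative, and $u(x)>0$ exactly when $\rho(x)>0$. In that case the maximum is attained at some $t\in(0,T)$, and the equation $\partial_t\Gamma=0$ gives
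\begin{equation}\label{crit}
\rho(x+te)=-t\big(\partial_e\rho(x+te)+\tfrac32\big)<0,\qquad\text{so}\quad u(x)<t^2 .
\end{equation}

Let $\chi=\max(s^2-|x|^2,0)^4$, where $\overline B_s(0)\subset U$. The Levi form of $\chi$ has norm at most $C\sqrt\chi$ for some $C$. We claim that
$$
v=\max(u-\delta\chi,0)
$$
is plurisubharmonic on $U$ if $\delta\geq0$ and $C\sqrt\delta<c$. It suffices to check the local sub-mean value property at points $x_0$ with $v(x_0)>0$. Let $t$ be a maximizer for $x_0$. By \eqref{crit} we have $x_0+te\in G$ and $ct>C\delta\sqrt{\chi(x_0)}$. So $\Gamma(\cdot,t)-\delta\chi$ is plurisubharmonic near $x_0$. It is at most $v$, with equality at $x_0$, and the claim follows. The case $\delta=0$ shows that $u$ is plurisubharmonic.

Fix such a $\delta>0$, and let $\Omega'$ be the union of $G$ and the interior of $\{x\in U:v(x)=0\}$. Outside $\overline B_s(0)$ it agrees with $G$. Its intersection with $U$ is the interior of the intersection of the pseudoconvex sets $\{v<1/j\}$. So $\Omega'$ is locally pseudoconvex, and hence pseudoconvex. It contains $0$, because $u(0)<\delta\chi(0)$. Let $\Omega$ be the component of $\Omega'$ containing $G$ and $0$.

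By \cite[Theorems 4.3.3 and 4.3.4]{Hormander}, it remains to show that the $\mathcal O(\Omega)$-hull $\widehat K$ of a compact set $K\subset G$ lies in $G$, and this hull equals the plurisubharmonic hull. The function $u$, extended by $0$, is plurisubharmonic on $\Omega$. Hence $\rho\leq0$ on $\widehat K\cap U$.

Suppose that $x_0\in\widehat K\setminus G$, so that $x_0\in U$ and $\rho(x_0)=0$. Take a closed ball $B\subset U\setminus K$ about $x_0$, of radius $d$. For small $t>0$, the function
$$
\varphi(x)=\rho(x+te)-c|x-x_0|^2+cd^2/2
$$
is plurisubharmonic near $\widehat K\cap B$, positive at $x_0$, and negative on $\widehat K\cap bB$. So $\max(\varphi,0)$, extended by $0$ outside $B$, is plurisubharmonic near $\widehat K$. It vanishes on $K$ and is positive at $x_0$. This is impossible, since $\widehat K$ has a basis of pseudoconvex neighbourhoods that are Runge in $\Omega$, and it is the plurisubharmonic hull of $K$ in each of them.
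\end{proof}

Put $G=\phi(\B^n)$. In cases (b) and (c) it suffices to find $p\in b\B^n$ such that $\phi'$ is continuous near $p$, $\det\phi'(p)\neq0$, and $p$ is the only preimage of $q=\phi(p)$ in $\overline\B^n$. Indeed, $\phi$ then extends to a $C^1$ diffeomorphism near $p$, and Lemma \ref{bump} applies with $\rho=|\phi^{-1}|^2-1$.

In case (c) such a point exists, because $\det\phi'$ cannot vanish on a nonempty open subset of the sphere.

In case (b), the zero set $N$ of $\det\phi'$ has measure zero in the sphere. So $\phi(N)$ is a compact set of zero $(2n-1)$-dimensional Hausdorff measure, and its complement is connected. Hence the compact set $\overline G$ has a boundary point $q_0\notin\phi(N)$. Take $y\notin\overline G$ close to $q_0$, and let $q\in\overline G$ be a point nearest to $y$. Then $q\notin\phi(N)$. If $\phi(p)=q$, then $p\in b\B^n$, and $\phi$ maps the part of $\B^n$ near $p$ onto one side of a $C^1$ hypersurface through $q$. This side misses $B_{|y-q|}(y)$, so it contains $q+t(q-y)$ for all small $t>0$. Since $\phi$ is injective on $\B^n$, there is only one such $p$.

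For (a) we use the following special case of \cite[Satz 17--19]{DG}. If $\Phi$ is a homeomorphism of $\C^n$ and $\Phi(R\B^n)$ is pseudoconvex for all $R\geq r$, then $\Phi(r\B^n)$ is Runge in $\C^n$. Our $\Phi$ is the classical extension by reflection.

Write $\phi=\id+g$, so that $g$ is $1$-Lipschitz, and fix $r\in(0,1)$. Let $J(x)=x$ for $|x|\leq r$, and $J(x)=r^2x/|x|^2$ for $|x|\geq r$. For $x\neq y$ we have $|J(x)-J(y)|<|x-y|$, unless both points are in $r\overline\B^n$. So $\Phi=\id+g\circ J$ is injective. It is also continuous and proper, and hence a homeomorphism of $\C^n$.

For $R>r$, the map $\Phi_R(x)=x+g(r^2x/R^2)$ is an embedding of a neighbourhood of $R\overline\B^n$, and it agrees with $\Phi$ on the sphere $|x|=R$. By the Jordan--Brouwer theorem, $\Phi(R\B^n)=\Phi_R(R\B^n)$, which is pseudoconvex. Thus $\phi(r\B^n)$ is Runge in $\C^n$ for all $r<1$, and so is the bounded domain $G$. \hfill$\square$

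\section{Proof of Theorems \ref{loewner} and \ref{runge}}

Let $D$ be a pseudoconvex domain, and let $\mathcal X$ be a set of embeddings $D\to\C^n$, with the topology of locally uniform convergence. For an open ball $B$, let $\mathcal G_B$ be the set of $\phi\in\mathcal X$ such that $\phi(D)$ has a W-pair in $B$. It is open, by Lemma \ref{pairs}(ii). Suppose that, for all $B$ and all $\phi\in\mathcal X$,
\begin{equation}\label{baire}
B\cap b\phi(D)\neq\emptyset\quad\Longrightarrow\quad\phi\in\overline{\mathcal G_B}.
\end{equation}
If $\phi(D)$ is Runge in a strictly larger domain, then that domain contains a ball $B$, with rational centre and radius, that meets $b\phi(D)$. By \eqref{baire} and Lemma \ref{pairs}(i), $\phi$ lies in the nowhere dense set $\overline{\mathcal G_B}\setminus\mathcal G_B$. So \eqref{baire} implies that the maps with Runge maximal image are residual in $\mathcal X$.

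\begin{proof}[Proof of Theorem \ref{loewner}]
Let $\phi$ be the map constructed in Section \ref{smain} for $D=\B^n$, and put $g=\phi'(0)^{-1}(\phi-\phi(0))\in\mathcal S$. By Cauchy's estimate, $g-\id=O(\epsilon)$ and $\|g'-I\|\leq1+O(\epsilon)$. The image of $g$ is Runge maximal, so $g\notin\mathcal S^1$. This proves the first statement.

We now verify \eqref{baire} for $\mathcal X=\mathcal S$, which is closed in $\mathcal O(\B^n)^n$ and so is a Baire space. Let $B$ meet $bf(\B^n)$, and put $f_s(x)=f(sx)/s$. For $s<1$ close to $1$, the ball $B$ meets both $f_s(\B^n)$ and its complement. So $f_s(p)\in B$ for some $p\in b\B^n$. For small $\epsilon$, the map $f_s\circ g$ is in $\mathcal S$ and is close to $f_s$, and $f_s(g(p))\in B$. By \eqref{everywhere} it belongs to $\mathcal G_B$. Since $f_s\to f$ as $s\to1$, we are done.
\end{proof}

For Theorem \ref{runge} we use three known results, valid for $n\geq2$.
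\begin{itemize}
\item[(1)] There is an embedding $\Theta:\C^n\to\C^n$ whose image is not Runge (Wold \cite{Wold}; for $n>2$ take the product with the identity).
\item[(2)] Let $A_1,A_2$ be disjoint compact convex sets. An embedding of a neighbourhood of $A_1\cup A_2$ under which both have convex images is a uniform limit on $A_1\cup A_2$ of automorphisms of $\C^n$ (\cite{AL}, \cite[Theorem 2.3]{FR}).
\item[(3)] If $C$ is compact and polynomially convex and $x,y\notin C$, then there are automorphisms of $\C^n$ that take $x$ to $y$ and are arbitrarily close to the identity on $C$ \cite{Forstneric}.
\end{itemize}
The way we combine them is similar to that of Boc Thaler and Forstneri\v c \cite{BF}.

\begin{proof}[Proof of Theorem \ref{runge}]
Let $\mathcal X$ consist of the embeddings of $D$ that are locally uniform limits of entire embeddings. A limit of embeddings is an embedding as soon as its Jacobian is nonzero at one point. So $\mathcal X$ is open in a closed subset of $\mathcal O(D)^n$, and is a Baire space. It contains the identity, and it suffices to prove \eqref{baire}.

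Let $\phi\in\mathcal X$, let $B$ meet $b\phi(D)$, and let $C\subset D$ be compact. We may assume that $C$ is polynomially convex. Choose $x\in D\setminus C$ with $\phi(x)\in B$. Choose an entire embedding $\Phi$ close to $\phi$ on $C\cup\{x\}$, and a neighbourhood $V\subset D$ of $x$ with $\Phi(V)\subset B$.

By (1), for a large closed ball $B_1$ the polynomial hull $Y$ of $K=\Theta(B_1)$ is not contained in $\Theta(\C^n)$. Since $K$ is connected, the Oka--Weil theorem shows that $(K,Y)$ is a hull pair. Let $B_2\supset Y$ be a closed ball. Since $\Theta$ is unbounded, there is a small closed ball $B_0$ such that $\Theta(B_0)$ is convex and disjoint from $B_2$. In particular $B_0\cap B_1=\emptyset$.

There is an automorphism $\beta$ with $\beta(C)\subset B_0$ and $\beta(V)\supset B_1$. To get it, first use (3) to move $x$ outside a closed ball that contains the image of $C$, and then apply (2) to affine maps of two disjoint balls. By (2) there is also an automorphism $\alpha$ with $\alpha(B_2)\subset B_1$ that is as close as we like to $\Theta^{-1}$ on $\Theta(B_0)$. Put
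$$
\Psi=\Phi\circ\beta^{-1}\circ\alpha,\qquad\tilde\phi=\Psi\circ\Theta\circ\beta .
$$
Then $\tilde\phi$ is an entire embedding that is close to $\Phi$ on $C$, and
$$
\Psi(K)\subset\tilde\phi(V),\qquad\Psi(Y)\subset\Phi(V)\subset B,\qquad\Psi(Y)\not\subset\tilde\phi(\C^n).
$$
So $\tilde\phi|_D\in\mathcal G_B$, and \eqref{baire} holds.
\end{proof}

\begin{thebibliography}{10}

\bibitem{AL}
Anders\'en, E. and Lempert, L.;
On the group of holomorphic automorphisms of $\C^n$.
\textit{Invent. Math.} {\bf 110} (1992), 371--388.

\bibitem{ABW}
Arosio, L., Bracci, F., and Wold, E. F.;
Solving the Loewner PDE in complete hyperbolic starlike domains of $\C^N$.
\textit{Adv. Math.} {\bf 242} (2013), 209--216.

\bibitem{BF}
Boc Thaler, L. and Forstneri\v c, F.;
A long $\C^2$ without holomorphic functions.
\textit{Anal. PDE} {\bf 9} (2016), 2031--2050.

\bibitem{BG}
Bracci, F. and Gumenyuk, P.;
Shearing maps and a Runge map of the unit ball which does not embed into a Loewner chain with range $\C^n$.
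arXiv:2202.00483.

\bibitem{DFW}
Diederich, K., Forn\ae ss, J. E., and Wold, E. F.;
Exposing points on the boundary of a strictly pseudoconvex or a locally convexifiable domain of finite 1-type.
\textit{J. Geom. Anal.} {\bf 24} (2014), 2124--2134.

\bibitem{DG}
Docquier, F. and Grauert, H.;
Levisches Problem und Rungescher Satz f\"ur Teilgebiete Steinscher Mannigfaltigkeiten.
\textit{Math. Ann.} {\bf 140} (1960), 94--123.

\bibitem{FW}
Forn\ae ss, J. E. and Wold, E. F.;
An embedding of the unit ball that does not embed into a Loewner chain.
\textit{Math. Z.} {\bf 296} (2020), 73--78; arXiv:1806.03591.

\bibitem{Forstneric}
Forstneri\v c, F.;
Interpolation by holomorphic automorphisms and embeddings in $\C^n$.
\textit{J. Geom. Anal.} {\bf 9} (1999), 93--117.

\bibitem{FR}
Forstneri\v c, F. and Rosay, J.-P.;
Approximation of biholomorphic mappings by automorphisms of $\C^n$.
\textit{Invent. Math.} {\bf 112} (1993), 323--349; erratum, {\bf 118} (1994), 573--574.

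\bibitem{GJ}
Gaussier, H. and Joi\c ta, C.;
On Runge neighbourhoods of closures of domains biholomorphic to a ball.
In \textit{Geometric Function Theory in Higher Dimension}, Springer INdAM Series, 2017.

\bibitem{GHK}
Graham, I., Hamada, H., and Kohr, G.;
Radius problems for holomorphic mappings on the unit ball in $\C^n$.
\textit{Math. Nachr.} {\bf 279} (2006), 1474--1490.

\bibitem{Hormander}
H\"ormander, L.;
\textit{An Introduction to Complex Analysis in Several Variables}.
Third edition, North-Holland, 1990.

\bibitem{KR}
Kerzman, N. and Rosay, J.-P.;
Fonctions plurisousharmoniques d'exhaustion born\'ees et domaines taut.
\textit{Math. Ann.} {\bf 257} (1981), 171--184.

\bibitem{Stolzenberg}
Stolzenberg, G.;
The analytic part of the Runge hull.
\textit{Math. Ann.} {\bf 164} (1966), 286--290.

\bibitem{Wermer}
Wermer, J.;
An example concerning polynomial convexity.
\textit{Math. Ann.} {\bf 139} (1959), 147--150; addendum, {\bf 140} (1960), 322--323.

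\bibitem{Wold}
Wold, E. F.;
A Fatou--Bieberbach domain in $\C^2$ which is not Runge.
\textit{Math. Ann.} {\bf 340} (2008), 775--780.

\end{thebibliography}

\end{document}
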